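\documentclass{amsart}

\usepackage{amssymb,latexsym}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{A short proof of Langley's theorem on non-real zeros of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Langley's classification of real meromorphic functions $f$ for which $f'$ has finitely many zeros and, for some $k\geq 2$, only finitely many zeros of $f$ and $f^{(k)}$ are non-real. Apart from one normality criterion, which the original proof also uses, only classical function theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ meromorphic in the plane is \emph{real} if $f(\overline z)=\overline{f(z)}$. Wiman conjectured that if $f$ is real and entire, and $ff''$ has only real zeros, then $f$ is a locally uniform limit of real polynomials with real zeros. This was established in \cite{BEL,LeO,SS}. Once poles are admitted the tangent function appears, as in the following result of Hellerstein, Shen and Williamson.

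\begin{thm}[\cite{HSW}]\label{thmHSW}
Suppose that a real transcendental meromorphic function $f$ has both zeros and poles, all of them real. If $f'$ never vanishes and every zero of $f''$ is real, then $f(z)=A\tan(az+b)+B$ with real constants $A,B,a,b$.
\end{thm}

Related results may be found in \cite{HinRos,nicks}. Langley \cite[Theorem 1.5]{La09} allowed non-real poles, higher derivatives and finitely many exceptional zeros. The purpose of this note is to give a simpler proof of his theorem.

\begin{thm}\label{thm1}
Let $k\geq2$. Suppose that $f$ is real and meromorphic in the plane, is not the product of a rational function and the exponential of a polynomial, and satisfies the following conditions:\\
(i) $f$ and $f^{(k)}$ have finitely many non-real zeros;\\
(ii) $f'$ has finitely many zeros;\\
(iii) for some $M>0$, every pole $\zeta$ of $f$ has multiplicity at most $M+|\zeta|^M$.

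Then $k=2$, only finitely many poles of $f$ are non-real, and
\begin{equation}\label{form}
f(z)=\frac{R(z)e^{icz}-1}{AR(z)e^{icz}-\overline A}\,,
\end{equation}
where $c>0$, $A\in\C\setminus\R$ and $R$ is a rational function of modulus $1$ on $\R$.

Conversely, every such function (\ref{form}) satisfies (ii), and (i) with $k=2$.
\end{thm}

In \cite{La09} it is also assumed that $f'/f$ has finite order when $k=2$. This will not be needed, and all $k\geq2$ are treated together. Langley has since refined the theorem \cite{La12,La13}, and no novelty is claimed here for any part of the statement.

The proof in \cite{La09} combines a normality criterion (Theorem \ref{norfam} below) with Frank's method, the Tsuji characteristic, several theorems on asymptotic values and singularities of inverse functions, a topological analysis of preimages, Wiman--Valiron theory and asymptotic integration. Of these only the normality criterion is retained. It is used to show that $f/f'$ has order less than $2$, and that $f$ tends to non-zero limits $\alpha$ and $\overline\alpha$ along non-real rays. The Phragm\'en--Lindel\"of principle then does the rest. In particular it shows that a product over interlacing real zeros and poles of $f$ accounts for $f$ up to a rational factor, and that $(f-\alpha)(f-\overline\alpha)/f'$ is rational. One integration gives (\ref{form}).

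Several ideas are borrowed. Theorem \ref{norfam} is applied to rescalings of $f$ in \cite[Lemma 4.3]{La09}, and the factorisation in Lemma \ref{lemorder} is that of \cite[Lemma 4.4]{La09}. The interlacing product goes back to Levin and Ostrovskii \cite{LeO}; it is applied to a meromorphic function itself, rather than to its logarithmic derivative, in \cite[Theorem 1.8]{La21}. Lemma \ref{lemelem} is \cite[Lemma 3.2]{La09}. The proof given here keeps the translation argument used there, and a phase function as in \cite[Lemma 2.3]{La17}.

\section{Preliminaries}

The notation of Nevanlinna theory is as in \cite{Hay}. Write $z=x+iy$, let $H^+$ be the half-plane $y>0$, and let $D(a,r)$ be the open disc with centre $a$ and radius $r$. A \emph{non-real ray} is a ray $\arg z=\theta$ with $\theta\notin\pi\Z$. The letter $C$ denotes positive constants, not always the same. Recall that if $F$ is meromorphic in the plane and $F'/F$ is rational, then $F=Re^P$ with $R$ rational and $P$ a polynomial.

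The following criterion is due to Bergweiler and Langley, and to Schwick in the case of analytic functions.

\begin{thm}[\cite{BLa,Schwick}]\label{norfam}
Fix $k\geq2$ and a plane domain $D$. As $F$ ranges over the meromorphic functions on $D$ such that $F$ and $F^{(k)}$ have no zeros, the functions $F'/F$ form a normal family.
\end{thm}

Normality will be exploited through Harnack's inequality.

\begin{lem}\label{lemharnack}
If $\mathcal G$ is a normal family of analytic functions on $D(0,1/2)$, the limit $\infty$ being allowed, then there exists $C$ such that
$$
\log(2+|G(a)|)\leq C\log(2+|G(b)|)\quad\hbox{for $G\in\mathcal G$ and $|a|,|b|\leq 1/4$.}
$$
\end{lem}
\begin{proof}
Otherwise the ratio of the two logarithms tends to infinity for some $G_n,a_n,b_n$, and it may be assumed that $G_n$ converges locally uniformly. If the limit is analytic then the ratio is bounded. If the limit is $\infty$ then, for large $n$, the function $\log|G_n|$ is harmonic and exceeds $1$ on $D(0,1/3)$, so the ratio is bounded by Harnack's inequality.
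\end{proof}

The next lemma is an easy case of the $\log\log$ theorem of Levinson and Sj\"oberg, in Domar's subharmonic form \cite{Domar}. The standard argument is included.

\begin{lem}\label{lemdomar}
Let $K,N>0$, and let $v\geq0$ be continuous on the closure of $D(z_0,s)$ and subharmonic inside. If $v(z)\leq K(s/|y|)^N$ for $y\neq0$, then $v(z_0)\leq C_NK$, where $C_N$ depends only on $N$.
\end{lem}
\begin{proof}
Assume that $v(z_0)>0$. Let $a$ maximise $(s-|z-z_0|)^Nv(z)$ on the closed disc, and set $2t=s-|a-z_0|>0$. Then $v\leq2^Nv(a)$ on $D(a,t)$. With $\varepsilon=2^{-N-2}$, the strip $|y|<\varepsilon t$ occupies a proportion less than $2\varepsilon$ of the area of $D(a,t)$. The mean value inequality therefore gives
$$
v(a)\leq \frac{v(a)}2+K\left(\frac{s}{\varepsilon t}\right)^N .
$$
Hence $s^Nv(z_0)\leq(2t)^Nv(a)\leq 2K(2s/\varepsilon)^N$.
\end{proof}

\begin{lem}\label{lemPL}
Let $F$ be meromorphic of finite order in the plane, with finitely many poles. If $F$ grows at most like a power of $|z|$ along each non-real ray, then $F$ is rational.
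\end{lem}
\begin{proof}
Let $\rho$ be the order of $F$, and divide the plane by finitely many non-real rays into sectors of opening less than $\pi/(\rho+1)$. Subtract the principal parts of $F$, then subtract a Taylor polynomial and divide by a power of $z$, so as to obtain an entire function which is bounded on these rays. By the Phragm\'en--Lindel\"of principle it is bounded in the plane, and so is constant.
\end{proof}

Finally, Schwarz's lemma gives Carath\'eodory's inequality \cite[Ch.~I.6, Theorem $8'$]{Le}: if $\psi:H^+\to H^+$ is analytic then
\begin{equation}\label{cara}
|\psi(re^{i\theta})|\leq\frac{5r|\psi(i)|}{\sin\theta}\quad\hbox{for $r\geq1$ and $0<\theta<\pi$.}
\end{equation}

\section{An elementary lemma}

\begin{lem}\label{lemelem}
Let $f$, $c$, $A$ and $R$ be as in (\ref{form}). Then $f'$ has finitely many zeros, while $f$ and $f''$ have finitely many non-real zeros and poles. For each $k\geq3$, infinitely many zeros of $f^{(k)}$ are non-real.
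\end{lem}
\begin{proof}
Call $\phi$ a \emph{phase} if $\phi(z)-cz/2$ is analytic at $\infty$ and real for large real $z$. A phase is injective near $\infty$ and commutes with conjugation. Thus, for large $|z|$, it takes real values only when $z$ is real.

Since $|R|=1$ on $\R$, there is a phase $\phi$ with $e^{2i\phi(z)}=-(A/\overline A)R(z)e^{icz}$. Write $1/\overline A=a+ib$, with $a,b$ real and $b\neq0$. Then, for large $|z|$,
$$
f=a+b\tan\phi,\quad f'=b\phi'\sec^2\phi,\quad
f''=2b(\phi')^2(\tan\phi+\eta)\sec^2\phi,
$$
where $\eta=\phi''/(2(\phi')^2)$ is analytic and vanishes at $\infty$. So $f'$ has no large zeros. The tangent is real or infinite only on $\R$, so large zeros and poles of $f$ are real. At a large zero of $f''$ the phase $\phi+\arctan\eta$ takes a value in $\pi\Z$, so this zero is real too.

Now let $k\geq3$. All derivatives of $\tanh x$ tend to $0$ as $x\to\pm\infty$, so repeated use of Rolle's theorem gives $k-1\geq2$ distinct real zeros of $\tanh^{(k)}$. Hence $\tan^{(k)}$ has a non-real zero. Let $d\in\R$ be the value of $\phi(z)-cz/2$ at $\infty$. As $n\to\infty$ through the integers,
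$$
f(z+2\pi n/c)\to a+b\tan(cz/2+d)
$$
locally uniformly on $\C\setminus\R$, and the last assertion follows from Hurwitz's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the growth of $f/f'$}

By Lemma \ref{lemelem}, it suffices to derive (\ref{form}) from the hypotheses of Theorem \ref{thm1}. Assume these hypotheses and set
$$
g=f/f' .
$$
Then $g$ is real and transcendental, with finitely many poles, and its zeros are precisely the zeros and poles of $f$. Fix $r_0\geq1$ such that in $|z|\geq r_0$ there are no zeros of $f'$ and no non-real zeros of $f$ or $f^{(k)}$. For $0<\delta<\pi/2$ let $\Sigma_\delta$ be the sector $\delta\leq\arg z\leq\pi-\delta$.

\begin{lem}\label{lemg}
The order of $g$ is at most $3/2$, and
\begin{equation}\label{large}
\frac{\log|g(z)|}{\log|z|}\to\infty\quad\hbox{as $z\to\infty$ in each $\Sigma_\delta$.}
\end{equation}
\end{lem}
\begin{proof}
On $\Omega=\{z\in H^+:|z|\geq2r_0\}$ define
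$$
u(z)=\log\left(2+\frac{|g(z)|}{y}\right).
$$
For $z\in\Omega$ the function $F(\zeta)=f(z+y\zeta)$ and its $k$th derivative have no zeros in $D(0,1/2)$. By Theorem \ref{norfam}, the analytic functions $F(\zeta)/F'(\zeta)=g(z+y\zeta)/y$ form a normal family there. If $|w-z|\leq y/4$ then $3/4\leq({\rm Im}\,w)/y\leq5/4$, and so Lemma \ref{lemharnack} yields
$$
C^{-1}u(z)\leq u(w)\leq Cu(z)\quad\hbox{for $z,w\in\Omega$ with $|w-z|\leq y/4$.}
$$
Let $r\geq4r_0$, and let $z\in H^+$ with $r/2\leq|z|\leq3r/2$. The polygonal path with vertices $z$, $x+2ir$, $2ir$, $ir$ lies in $\Omega$, and can be traversed in $O(\log(2r/y))$ steps of this kind. Hence there exists $N>0$, independent of $r$ and $z$, with
\begin{equation}\label{chain}
\left(\frac y{2r}\right)^Nu(ir)\leq u(z)\leq\left(\frac{2r}y\right)^Nu(ir).
\end{equation}

Since $g$ is real, the subharmonic function $v=\log^+(|g|/2r)$ therefore satisfies $v(z)\leq(2r/|y|)^Nu(ir)$ for all non-real $z$ with $r/2\leq|z|\leq3r/2$. Applying Lemma \ref{lemdomar} to the discs $D(z_0,r/2)$ with $|z_0|=r$ gives
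\begin{equation}\label{max}
\log M(r,g)\leq Cu(ir)+\log2r .
\end{equation}
But $g$ has an isolated essential singularity at $\infty$, so $\log M(r,g)/\log r\to\infty$. Thus $u(ir)/\log r\to\infty$, and the first inequality of (\ref{chain}), with $r=|z|$, proves (\ref{large}).

By (\ref{large}), if $y_0$ is large then $\log|g(iy_0+i\zeta^{2/3})|$ is positive and harmonic for ${\rm Re}\,\zeta>0$. Harnack's inequality shows that this function is $O(\zeta)$ as $\zeta\to+\infty$. Hence $u(ir)=O(r^{3/2})$, and (\ref{max}) gives the bound on the order.
\end{proof}

It follows from (\ref{large}) that $f$ has finitely many zeros and poles in $\Sigma_\delta$, and that $(\log f)'=1/g=O(|z|^{-2})$ as $z\to\infty$ there. Integration gives $\alpha\in\C\setminus\{0\}$, independent of $\delta$, such that
\begin{equation}\label{alpha}
f(z)\to\alpha\quad\hbox{and}\quad f(\overline z)\to\overline\alpha\quad\hbox{as $z\to\infty$ in each $\Sigma_\delta$.}
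\end{equation}

\begin{lem}\label{lemorder}
The order of $f$ is finite.
\end{lem}
\begin{proof}
Let $z_j$ be the distinct zeros and poles of $f$ in $\C\setminus\{0\}$, and let $m_j$ be the residue of $f'/f$ at $z_j$. Lemma \ref{lemg} gives $\sum|z_j|^{-2}<\infty$, while (ii) and (iii) give $m_j=O(|z_j|^M)$. So $\sum|m_j||z_j|^{-q-1}<\infty$ for some positive integer $q$. Using Weierstrass factors of genus $q$, write $f=\Pi e^h$, where $\Pi$ is meromorphic of finite order and $h$ is entire. Then
$$
h'(z)=\frac1{g(z)}-\frac{\Pi'(z)}{\Pi(z)}
=\frac1{g(z)}-\frac{m_0}z-\sum_j\frac{m_jz^q}{z_j^q(z-z_j)}
$$
for some integer $m_0$, and $h'$ has finite order.

Each non-real ray is the bisector of a sector containing finitely many $z_j$. Thus, for large $z$ on the ray, $|z-z_j|\geq|z_j|/C$ for all $j$, and so $h'(z)=O(|z|^q)$ by (\ref{large}) and symmetry. Lemma \ref{lemPL} now shows that $h'$ is a polynomial.
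\end{proof}

\section{The poles of $f$}

\begin{lem}\label{lempoles}
With finitely many exceptions, the poles of $f$ are real and simple.
\end{lem}
\begin{proof}
The zeros of $f$ in $|z|>r_0$ are real and simple. By Rolle's theorem, two consecutive zeros in the same component of $\R\setminus[-r_0,r_0]$ are separated by a pole. Hence all but finitely many zeros of $f$ can be listed as $a_j$ and paired with real poles $b_j>a_j$, in such a way that the intervals $[a_j,b_j]$ are pairwise disjoint and do not meet $[-r_0,r_0]$. The product
$$
\psi(z)=\prod_j\frac{1-z/a_j}{1-z/b_j}
$$
converges to a real meromorphic function, because $\sum(1/a_j-1/b_j)\leq2/r_0$. Here an empty product is $1$.

For $z\in H^+$, the argument of the $j$th factor is minus the angle subtended at $z$ by $[a_j,b_j]$, and these angles have sum less than $\pi$. So either $\psi\equiv1$ or $-\psi$ maps $H^+$ into itself. In both cases (\ref{cara}) gives
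$$
|\psi(re^{i\theta})|\leq \frac{Cr}{|\sin\theta|}\quad\hbox{for $r\geq1$.}
$$
In particular $m(r,\psi)=O(\log r)$. The poles of $\psi$ are simple and are poles of $f$, so $\psi$ has finite order by Lemma \ref{lemorder}.

The function $\psi/f$ thus has finite order and finitely many poles, and by (\ref{alpha}) it is $O(|z|)$ on each non-real ray. By Lemma \ref{lemPL} it is rational, and so has finitely many zeros. But it vanishes at every pole of $f$ which is non-real or multiple.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm1}}

\begin{lem}\label{lemQ}
The function $Q=(f-\alpha)(f-\overline\alpha)/f'$ is rational.
\end{lem}
\begin{proof}
By (i) and Lemmas \ref{lemg} and \ref{lempoles}, the real function $g$ has order less than $2$, finitely many poles and finitely many non-real zeros. Hadamard's theorem gives
$$
g=Sg_1,\quad g_1(z)=e^{\beta z}\prod_j\left(1-\frac z{x_j}\right)e^{z/x_j},
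$$
in which $S$ is rational and $\beta$ and the $x_j$ are real. There are infinitely many $x_j$, since otherwise (\ref{large}) would fail on the imaginary axis. After moving finitely many factors $1-z/x_j$ into $S$ and adjusting $\beta$, it may be assumed that $S$ has a pole of multiplicity at least $2$ at $\infty$.

Each factor of $g_1(x+iy)$ has modulus non-decreasing in $y\geq0$. Therefore, for large $z\in\Sigma_\delta$ and all $s\geq0$,
$$
\left|\frac{g(z+is)}{g(z)}\right|\geq\left|\frac{S(z+is)}{S(z)}\right|
\geq\frac{|z+is|^2}{C|z|^2}\geq\frac1C\left(1+\frac{s^2}{|z|^2}\right).
$$
Integrate $f'/f=1/g$ along the vertical half-line from $z$, which stays in $\Sigma_\delta$. By (\ref{alpha}), the branch of $\log(f/\alpha)$ tending to $0$ satisfies
$$
\left|\log\frac{f(z)}\alpha\right|\leq\int_0^\infty\frac{ds}{|g(z+is)|}\leq\frac{C|z|}{|g(z)|}\,.
$$
Consequently $(f-\alpha)g=O(|z|)$ as $z\to\infty$ in $\Sigma_\delta$, and so
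$$
Q=(f-\alpha)g\cdot\frac{f-\overline\alpha}f=O(|z|)
$$
there. Since $Q$ is real, this estimate holds on every non-real ray.

Moreover, $Q$ has finite order by Lemma \ref{lemorder}. Its poles occur only at zeros of $f'$ and multiple poles of $f$, and so are finite in number by (ii) and Lemma \ref{lempoles}. The result follows from Lemma \ref{lemPL}.
\end{proof}

If $\alpha$ were real then $1/(f-\alpha)$ would have the rational derivative $-1/Q$, and $f$ would be rational. Hence $\alpha\notin\R$. Set
$$
w=\frac{f-\alpha}{f-\overline\alpha}\,,\quad\hbox{so that}\quad\frac{w'}w=\frac{\alpha-\overline\alpha}Q\,.
$$
By Lemma \ref{lemQ}, $w=R_1e^P$ with $R_1$ rational and $P$ a polynomial, normalised by $P(0)=0$. Here $P$ is non-constant because $f$ is transcendental. By (\ref{alpha}), $w$ tends to $0$ along every ray in $H^+$, so the leading term of $P$ has non-positive real part throughout $H^+$. This forces $P(z)=icz$ with $c>0$. Since $f$ is real, $|w|=1$ on $\R$, and hence $|R_1|=1$ on $\R$.

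Solving for $f$ gives $f=(\overline\alpha w-\alpha)/(w-1)$. This is (\ref{form}), with $R=(\overline\alpha/\alpha)R_1$ and $A=1/\overline\alpha\notin\R$. Lemma \ref{lemelem} now shows that $k=2$, and supplies the assertion about the poles as well as the converse. \qed

\end{document}
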